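\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}

\title[Three-phase Muskat problem: a short proof]{Three-phase Muskat problem: a short proof of the uniform lifespan for a thin middle layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro and Zou showed that small analytic solutions of the stable three-phase Muskat problem with equal viscosities exist for a time that does not depend on the thickness of the middle layer. We give a short, self-contained proof of their theorem, including the bounds on the solution and the equation for the radius of analyticity. The velocity is written in terms of Cauchy integrals, which can be differentiated exactly, and the thickness is controlled through conservation of mass. The argument also lowers the required Sobolev index from $k\geq10$ to $k\geq4$.
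\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

With all physical constants set to one, the density $\rho$, velocity $\mathbf u$ and pressure $\Pi$ of an incompressible fluid in a planar porous medium satisfy
\[
\partial_t\rho+\nabla\cdot(\rho\mathbf u)=0,\qquad \mathbf u=-\nabla\Pi-(0,\rho),\qquad \nabla\cdot\mathbf u=0 .
\]
In the stable three-phase Muskat problem, the density takes the values $\rho_0<\rho_1<\rho_2$, from top to bottom, in three regions separated by the graphs $y=\sigma+f(x,t)$ and $y=-\sigma+g(x,t)$. Put
\[
\Delta\rho=\frac{\rho_2-\rho_0}{2\pi},\qquad \mu_1=\frac{\rho_2-\rho_1}{\rho_2-\rho_0},\qquad \mu_2=\frac{\rho_1-\rho_0}{\rho_2-\rho_0},
\]
and write $(f_1,y_1,a_1)=(f,\sigma,\mu_2)$ and $(f_2,y_2,a_2)=(g,-\sigma,\mu_1)$, so that $a_1+a_2=1$. The interfaces move according to
\begin{equation}\label{muskat}
\partial_tf_j(x)=\Delta\rho\sum_{l=1}^2a_l\,\PV\int_\R\frac{\alpha\,\big(f_j'(x)-f_l'(x-\alpha)\big)}{\alpha^2+\big(y_j-y_l+f_j(x)-f_l(x-\alpha)\big)^2}\,d\alpha,\qquad j=1,2;
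\end{equation}
see \cite{CG10} or \cite[Section 2.1]{CZ}. The terms with $l\neq j$ become singular as $\sigma\to0$, and the standard local theory gives a lifespan that degenerates in this limit. Castro and Zou \cite{CZ} proved that for small analytic data the lifespan stays bounded from below. Our purpose is to give a short proof of their result. In simplified form it reads as follows; the complete statement is Theorem \ref{main}.

\begin{thm}
Let $\gamma_0>0$. There are $\epsilon,T>0$, independent of $\sigma\in(0,1)$, such that \eqref{muskat} has a unique solution on $[0,T]$, analytic in $x$, whenever the initial data satisfy
\[
\|f_0\|_{H^4_{\gamma_0}}+\|g_0\|_{H^4_{\gamma_0}}\leq\epsilon,\qquad \|f_0-g_0\|_{H^2_{\gamma_0}}\leq\epsilon\sigma .
\]
Here $H^n_\gamma$ is the Sobolev space of functions analytic in the strip $|\Im x|<\gamma$ (Section \ref{prelim}).
\end{thm}

\subsection{Earlier results on the Muskat problem}
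For a single stable interface, C\'ordoba and Gancedo \cite{CG07} proved local well-posedness in Sobolev spaces. Energy estimates on the boundary of a complex strip that moves with time were used by Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez \cite{CCFGL}; see also \cite{CCFG}. For two interfaces at a fixed distance, local well-posedness is due to C\'ordoba and Gancedo \cite{CG10} and, at lower regularity, to Bierler and Matioc \cite{BM}. Gancedo and Strain \cite{GS} excluded splash singularities while the interfaces stay regular. Recently Wang \cite{Wang} obtained decay estimates near a flat configuration with any number of layers, with constants that depend on the distances between them.

The only proof of a lifespan uniform in $\sigma$ that we know is the one in \cite{CZ}. There the kernels in \eqref{muskat} are differentiated $k$ times. The terms of top order are split into symmetric, antisymmetric and lower order parts, and the sign of the first part is found from explicit polynomial identities. The commutators are expanded by Fa\`a di Bruno's formula and estimated class by class, some of them with the $T1$ theorem. A further long computation controls $(f-g)/\sigma$. We keep the framework of \cite{CZ}: the weighted energy, the shrinking strip, the use of the weak dissipation, and a lower norm for $(f-g)/\sigma$. The estimates are obtained differently, and no result of \cite{CZ} is assumed.

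\subsection{Thin layers in other models}
Analytic solutions with a lifespan independent of the thickness were constructed for vortex layers by Benedetto and Pulvirenti \cite{BP}, by Caflisch, Lombardo and Sammartino \cite{CLS}, and by Enciso, Fern\'andez and Meyer \cite{EFM}. Fefferman and Rodrigo \cite{FR} constructed such solutions for almost-sharp SQG fronts. For a layer of constant vorticity, the rescaled thickness plays the role of the vortex sheet strength and obeys a conservation law; Section \ref{thickness} uses the same structure. Bounds for Cauchy integrals between approaching curves, combined with a transfer of derivatives, also appear in the recent work \cite{dPJMW} on vortex rings.

\subsection{Plan of the paper}
Section \ref{setting} rewrites \eqref{muskat} in terms of a Cauchy integral $K$ from one graph to another and states the theorem. The proof then rests on three observations.
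\begin{enumerate}
\item Splitting the integral at $|\alpha|=L$, where $L$ is the maximal slope, compares $K$ with the Fourier multiplier of a flat layer (Section \ref{flat}). By interpolation, this one comparison gives a G\aa rding inequality uniform in $\sigma$ (Section \ref{parabolic}).
\item The classical rule for differentiating a Cauchy integral moves each derivative onto the density and leaves the kernel unchanged. Thus higher derivatives of the kernel never appear (Section \ref{derivatives}).
\item The difference of the two equations is the conservation of mass for the middle layer. In this form it contains the thickness as an explicit factor (Section \ref{thickness}).
\end{enumerate}
Section \ref{proof} constructs the solution by Fourier truncation. Apart from elementary Fourier and complex analysis, no outside result is needed.

\section{Setting and main theorem}\label{setting}

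\subsection{The equations in terms of Cauchy integrals}
For functions $p,q:\R\to\mathbb C$ and a number $s\in\R$, let
\[
Y(x,\alpha)=s+p(x)-q(x-\alpha),\qquad W=\alpha+iY,\qquad
K[p,q,s]\phi(x)=\PV\int_\R\frac{\phi(x-\alpha)}{W(x,\alpha)}\,d\alpha .
\]
Principal values are limits of integrals over $\varepsilon<|\alpha|<1/\varepsilon$. We write $K_\pm=K[\pm p,\pm q,\pm s]$ and $K=K_+$, and we set
\[
P=\tfrac12(K_++K_-),\qquad U=P1,\qquad \cN=p'\,U-Pq' .
\]
The kernel of $P$ is $\alpha/(\alpha^2+Y^2)$. A subscript $jl$ indicates the choice $(p,q,s)=(f_j,f_l,y_j-y_l)$. With $F=(f_1,f_2)=(f,g)$, system \eqref{muskat} becomes
\begin{equation}\label{system}
\partial_tF=\Delta\rho\,N(F),\qquad N_j(F)=\sum_{l=1}^2a_l\,\cN_{jl}.
\end{equation}
As in \cite{CZ}, we also use the equivalent unknowns
\[
h=\mu_2f+\mu_1g,\qquad\theta=f-g,\qquad\text{so that}\qquad f=h+\mu_1\theta,\quad g=h-\mu_2\theta .
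\]

\subsection{Preliminaries}\label{prelim}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R;\mathbb C)$, $\partial=\partial_x$, $\Lambda=|\partial|$ and $\|v\|_{H^n}^2=\sum_{\nu\leq n}\|\partial^\nu v\|^2$. The implicit constant in $\lesssim$ is absolute, and the one in $\lesssim_k$ depends only on $k$. We use freely that $\|v\|_\infty\leq\|v\|_{H^1}$, that multiplication by a function in $H^n$, $n\geq1$, is bounded on $H^\nu$ for $0\leq\nu\leq n$, and that Leibniz's rule gives
\begin{equation}\label{leibniz}
\|\partial^n(bv)-b\,\partial^nv\|\lesssim_n\|b\|_{H^n}\|v\|_{H^{n-1}},\qquad n\geq2 .
\end{equation}

The space $H^n_\gamma$, with $L^2_\gamma=H^0_\gamma$, consists of the functions for which
\[
\|v\|_{H^n_\gamma}^2=\sum_\pm\|v(\cdot\pm i\gamma)\|_{H^n}^2=\frac1\pi\sum_{\nu\leq n}\int_\R\xi^{2\nu}\cosh(2\gamma\xi)\,|\hat v(\xi)|^2\,d\xi
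\]
is finite. They are analytic in $|\Im x|<\gamma$, and $\|v(\cdot+iy)\|_{H^n}\leq\|v\|_{H^n_\gamma}$ for $|y|\leq\gamma$. We put $\|v\|_{L^\infty_\gamma}=\max_\pm\|v(\cdot\pm i\gamma)\|_\infty$. These norms increase with $\gamma$. Since $|\xi|\tanh(2\gamma|\xi|)\geq(|\xi|-1)\tanh(2\gamma)$, differentiating under the integral gives, as in \cite[Lemma 2.1]{CZ},
\begin{equation}\label{gain}
\partial_\gamma\|v\|_{L^2_\gamma}^2\geq2\tanh(2\gamma)\big(\|\Lambda^{1/2}v\|_{L^2_\gamma}^2-\|v\|_{L^2_\gamma}^2\big)
\end{equation}
whenever $\hat v$ has compact support.

For pairs $v=(v_1,v_2)$, all Hilbert norms and scalar products carry the weights $a_j$. For instance, $\|v\|^2=a_1\|v_1\|^2+a_2\|v_2\|^2$. With this convention,
\begin{equation}\label{weights}
\|F\|_{H^k_\gamma}^2=\|h\|_{H^k_\gamma}^2+\mu_1\mu_2\|\theta\|_{H^k_\gamma}^2 .
\end{equation}

We need one case of the Heinz--Kato inequality \cite{Heinz,Kato}, and we include its usual proof.

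\begin{lem}\label{HK}
Let $\Omega$ be a Fourier multiplier whose symbol is even, continuous, at least $1$, and of at most linear growth. Let $S,S^t:H^1\to L^2$ be linear maps with $\int(Sv)\,\tilde v=\int v\,(S^t\tilde v)$. If $\|Sv\|\leq\|\Omega v\|$ and $\|S^tv\|\leq\|\Omega v\|$ for all $v\in H^1$, then
\[
|\langle Sv,\tilde v\rangle|\leq\|\Omega^{1/2}v\|\,\|\Omega^{1/2}\tilde v\|,\qquad v,\tilde v\in H^1 .
\]
\end{lem}

\begin{proof}
By density we may assume that $v$ and $\tilde v$ have compact spectrum. The function $z\mapsto\int(S\Omega^{1/2-z}v)\,(\Omega^{z-1/2}\tilde v)\,dx$ is entire and bounded on $0\leq\Re z\leq1$. Its modulus is at most $\|\Omega^{1/2}v\|\|\Omega^{1/2}\tilde v\|$ on $\Re z=1$ by the bound for $S$, and on $\Re z=0$ by the bound for $S^t$. Apply the three lines theorem at $z=1/2$, and replace $\tilde v$ by its complex conjugate.
\end{proof}

For a bounded Lipschitz function $b:\R\to\mathbb C$, the choice $Sv=bv'$, $S^tv=-(bv)'$ gives
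\begin{equation}\label{transport}
|\langle bv',v\rangle|\lesssim\|b\|_\infty\|\Lambda^{1/2}v\|^2+(1+\|b'\|_\infty)\|v\|^2 .
\end{equation}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $k\geq4$ and $2\leq m\leq k-2$ be integers, and let $\gamma_0>0$. There are $\epsilon_*,T>0$, depending only on $k$, $\gamma_0$ and the densities, with the following property. Let $0<\sigma<1$ and $0<\epsilon_0,\epsilon_1\leq\epsilon_*$, and suppose that the real-valued initial data satisfy
\begin{equation}\label{data}
\|h_0\|_{H^k_{\gamma_0}}^2+\mu_1\mu_2\|\theta_0\|_{H^k_{\gamma_0}}^2\leq\epsilon_0^2,\qquad\|\theta_0\|_{H^m_{\gamma_0}}\leq\sigma\epsilon_1 .
\end{equation}
Then \eqref{muskat} has a solution on $[0,T]$, unique in $C([0,T];H^4)$, and there is a $C^1$ function $\gamma:[0,T]\to[\gamma_0/2,\gamma_0]$ with $\gamma(0)=\gamma_0$, such that
\begin{gather}
\|h(t)\|_{H^k_{\gamma(t)}}^2+\mu_1\mu_2\|\theta(t)\|_{H^k_{\gamma(t)}}^2\leq2\epsilon_0^2,\label{bound1}\\
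\|\theta(t)\|_{H^m_{\gamma(t)}}^2\leq2\sigma^2(\epsilon_0^2+\epsilon_1^2),\label{bound2}\\
2\gamma'(t)\tanh(2\gamma(t))=-C_2\big(\|\partial_xh(t)\|_{L^\infty_{\gamma(t)}}+\|\partial_x\theta(t)\|_{L^\infty_{\gamma(t)}}\big).\label{ode}
\end{gather}
Here $C_2=c\,\Delta\rho$, and $c$ is an absolute constant.
\end{thm}

\begin{rem}
The main theorem of Castro and Zou \cite[Theorem 2.2]{CZ} is the case $k\geq10$, $m=k-3$. They state \eqref{bound2} with $\sigma$ in place of $\sigma^2$, which is weaker, although their proof also controls $\theta/\sigma$. Any solution that is continuous in $L^2$ and satisfies \eqref{bound1} with a positive continuous $\gamma$ lies in our uniqueness class, by interpolation. The factor $\Delta\rho$ in $C_2$ only reflects the unit of time. From now on we rescale time so that $\Delta\rho=1$.
\end{rem}

\section{The energy estimate}\label{energy}

Time and analyticity play no role in this section or the next. We estimate $N$ on complex-valued functions of a real variable, which will later be the restrictions of the solution to horizontal lines.

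Let $0<\delta\leq1/10$. Its value is fixed in Section \ref{parabolic}, and no implicit constant depends on it. A triple $(p,q,s)$ is \emph{admissible} if
\begin{equation}\label{adm}
\|p\|_{H^4}\leq\delta,\qquad\|q\|_{H^4}\leq\delta,\qquad\|p-q\|_{H^2}\leq\delta|s| .
\end{equation}
In particular $p=q$ when $s=0$. If $(p,q,s)$ is admissible, then so are $(-p,-q,-s)$, $(q,p,-s)$, and $(q+\tau(p-q),q,\tau s)$ for $0\leq\tau\leq1$. A pair $F=(f,g)$ is called admissible if $(f,g,2\sigma)$ is. Admissible pairs form a convex set, and for such a pair all four triples in \eqref{system} are admissible.

\subsection{Comparison with a flat layer}\label{flat}
In this subsection we only use the weaker conditions
\begin{equation}\label{weak}
\|q\|_\infty,\ \|q'\|_\infty,\ \|q''\|_\infty\leq2\delta,\qquad\|p-q\|_\infty\leq2\delta|s| .
\end{equation}
Put $d(x)=s+p(x)-q(x)$ and $L=\|q'\|_\infty$. By \eqref{weak},
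\begin{equation}\label{size}
|W-(\alpha+is)|\leq\tfrac13|\alpha+is|,
\end{equation}
and the same holds with $\alpha+id(x)$ in place of $W$. So both are comparable in modulus to $|\alpha|+|s|$, and $|\alpha^2+Y^2|$ is comparable to $\alpha^2+s^2$. Moreover,
\[
|Y(x,\alpha)+Y(x,-\alpha)|\lesssim|s|+\min(\alpha^2,1),\qquad|Y(x,\alpha)-Y(x,-\alpha)|\leq2L|\alpha| .
\]
Let $G(\alpha)=(|s|+\min(\alpha^2,1))/(\alpha^2+s^2)$, and note that $\int G\lesssim1$. The last two bounds give
\[
\Big|\frac1{W(x,\alpha)}+\frac1{W(x,-\alpha)}\Big|\lesssim G(\alpha),\qquad
\Big|\frac{\alpha}{\alpha^2+Y(x,\alpha)^2}-\frac{\alpha}{\alpha^2+Y(x,-\alpha)^2}\Big|\lesssim L\,G(\alpha).
\]
The second inequality shows that
\begin{equation}\label{Usup}
\|U\|_\infty\lesssim L .
\end{equation}
The first takes care of the principal values. If $\phi=1$ or $\phi\in H^2$, the truncated integrals defining $K\phi$ are bounded uniformly in $\varepsilon,x,p,q,s$, and for fixed $s$ they converge uniformly in $x,p,q$. (For $\phi\in H^2$, write $\phi(x-\alpha)=\phi(x)+O(|\alpha|)$ on $|\alpha|<1$ and use Cauchy--Schwarz on $|\alpha|>1$.) This justifies the exchanges of limits below.

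The flat operators $K^0=K[0,0,s]$ and $P^0=P[0,0,s]$ have the symbols
\begin{equation}\label{symbols}
-i\pi(\sgn\xi+\sgn s)\,e^{-|s\xi|}\qquad\text{and}\qquad-i\pi\sgn\xi\;e^{-|s\xi|}.
\end{equation}

\begin{lem}\label{compare}
Under \eqref{weak}, we have $\|K\phi\|\lesssim\|\phi\|$ and
\begin{equation}\label{comparison}
\|(K-K^0)v'\|\lesssim L\|v'\|+\delta\,\|(1-e^{-|s|\Lambda})v'\|+\|v\|,\qquad v\in H^1 .
\end{equation}
\end{lem}

\begin{proof}
Let $K^\flat$ be the operator with kernel $(\alpha+id(x))^{-1}$. If $s=0$, then $K^\flat=K^0$. Otherwise we expand the kernel in powers of $d-s$, and \eqref{symbols} gives
\[
K^\flat-K^0=\sum_{n\geq1}\Big(\frac{s-d}{s}\Big)^n\,\frac{(|s|\Lambda)^n}{n!}\,K^0 .
\]
Since $|s-d|\leq2\delta|s|$, and $t^ne^{-t}/n!\leq1-e^{-t}$ for $t\geq0$ and $n\geq1$, it follows that
\begin{equation}\label{flatpart}
\|(K^\flat-K^0)\phi\|\lesssim\delta\,\|(1-e^{-|s|\Lambda})\phi\| .
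\end{equation}

It remains to treat $R=K-K^\flat$. We may assume $L>0$, since otherwise $R=0$. The kernel of $R$ and its derivative are
\[
\kappa=\frac{-i\,(q(x)-q(x-\alpha))}{W\,(\alpha+id)},\qquad
\partial_\alpha\kappa=\frac{-iq'(x-\alpha)}{W^2}-\kappa\Big(\frac1W+\frac1{\alpha+id}\Big).
\]
Hence
\begin{equation}\label{kappa}
|\kappa|\lesssim\frac{L}{|\alpha|+|s|},\qquad|\kappa|\lesssim\frac1{\alpha^2},\qquad|\partial_\alpha\kappa|\lesssim\frac L{\alpha^2}.
\end{equation}
With $b=-iq'/(1+iq')$, we also have
\begin{equation}\label{frozen}
\Big|\kappa-\frac{b(x)}{\alpha}\mathbf 1_{|\alpha|>|s|}\Big|\lesssim1+\frac{L|s|}{\alpha^2+s^2}.
\end{equation}
For $|\alpha|\leq|s|$, this follows from the first bound in \eqref{kappa}. For $|\alpha|>|s|$, replacing $d$ by $0$ in the denominator of $\kappa$ multiplies $\kappa$ by $1+O(|s/\alpha|)$, and so changes it by $O(L|s|/\alpha^2)$. The resulting kernel is $-i\beta/(\alpha(1+i\beta))$, where $\beta=(q(x)-q(x-\alpha))/\alpha=q'(x)+O(|\alpha|)$, and this is $b(x)/\alpha+O(1)$.

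The truncated Hilbert kernels $\alpha^{-1}\mathbf 1_{|s|<|\alpha|<r}$ have uniformly bounded Fourier transforms, and $|b|\lesssim L$. By \eqref{frozen} and Minkowski's inequality, the part of $R$ coming from $|\alpha|<r$ therefore has norm $\lesssim L+r$ on $L^2$.

Take $r=1$ and use $|\kappa|\lesssim\alpha^{-2}$ on $|\alpha|>1$. This shows that $R$ is bounded on $L^2$, and by \eqref{flatpart} so is $K$. Next take $r=L$. The region $|\alpha|<L$ contributes $O(L\|v'\|)$ to $\|Rv'\|$. In the other region we integrate by parts:
\[
\int_{|\alpha|>L}\kappa\,v'(x-\alpha)\,d\alpha=\int_{|\alpha|>L}\partial_\alpha\kappa\;v(x-\alpha)\,d\alpha+\kappa(x,L)v(x-L)-\kappa(x,-L)v(x+L).
\]
By \eqref{kappa}, the right-hand side has $L^2$ norm $\lesssim\|v\|$. Together with \eqref{flatpart}, this proves \eqref{comparison}.
\end{proof}

\subsection{Derivatives of the Cauchy integral}\label{derivatives}
Put $\zeta=1+ip'$ and $w=1+iq'$. Then
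\[
\partial_\alpha W=w(x-\alpha),\qquad\partial_xW=\zeta(x)-w(x-\alpha).
\]
The commutator bound in the next lemma comes from Cauchy's formula in an auxiliary parameter, a device familiar from \cite{CRW}.

\begin{lem}\label{calculus}
Let $(p,q,s)$ be admissible. Then, for $\phi\in H^1$,
\begin{gather}
\partial K\phi=\zeta\,K\partial(\phi/w),\label{rule}\\
\|[\partial,K]\phi\|\lesssim\|\phi\|,\label{comm}\\
U=-\frac12\sum_\pm\pm iK_\pm q',\qquad\cN=-\frac12\sum_\pm(1\pm ip')K_\pm q' .\label{formulas}
\end{gather}
If in addition $\|p\|_{H^k},\|q\|_{H^k}\leq1$, then $\|K\phi\|_{H^n}\lesssim_k\|\phi\|_{H^n}$ for $0\leq n\leq k-1$, and
\begin{equation}\label{sobolev}
\|U\|_{H^{k-1}}+\|\cN\|_{H^{k-1}}\lesssim_k\|q\|_{H^k}.
\end{equation}
In particular, the case $k=4$ gives $\|U'\|_\infty\lesssim1$.
\end{lem}

\begin{proof}
By Lemma \ref{compare} and density, it is enough to consider $\phi\in C_c^\infty$. With $\psi=\phi/w$, a direct differentiation gives
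\[
\partial_x\frac{\phi(x-\alpha)}{W}=\zeta(x)\,\frac{\psi'(x-\alpha)}{W}+\partial_\alpha\Big(\psi(x-\alpha)\,\frac{\partial_xW}{W}\Big).
\]
The expression in parentheses has compact support in $\alpha$. It is continuous at $\alpha=0$ even when $s=0$, because then $p=q$. Integration in $\alpha$ gives \eqref{rule}.

The kernel of $[\partial,K]$ is $\partial_x(1/W)$, which is the derivative of $1/(W+\lambda\partial_xW)$ with respect to $\lambda$ at $\lambda=0$. The latter kernel belongs to the triple $(p+\lambda p',q+\lambda q',s)$, which satisfies \eqref{weak} for all complex $|\lambda|\leq1$. Thus
\[
[\partial,K]\phi=\frac1{2\pi i}\oint_{|\lambda|=1}K[p+\lambda p',q+\lambda q',s]\phi\;\frac{d\lambda}{\lambda^2},
\]
and \eqref{comm} follows from Lemma \ref{compare}.

By \eqref{size}, the principal logarithm $\Log\big(W/(\alpha+is)\big)$ is well defined. It is continuous in $\alpha\in\R$ and vanishes at infinity. Therefore
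\[
K(1+iq')=\PV\int_\R\frac{\partial_\alpha W}{W}\,d\alpha=\PV\int_\R\frac{d\alpha}{\alpha+is}=-i\pi\sgn s .
\]
It follows that $K_\pm1=\mp i\pi\sgn s\mp iK_\pm q'$. The constants cancel when we average over the two signs, and we obtain \eqref{formulas}.

Finally, $\zeta-1$ and $w^{-1}-1$ are bounded in $H^{k-1}$. So \eqref{rule} gives the bounds for $K$ on $H^n$ by induction on $n$, and \eqref{sobolev} follows from \eqref{formulas}.
\end{proof}

The same rule identifies the terms of top order.

\begin{lem}\label{top}
Let $(p,q,s)$ be admissible, with $p,q\in H^{k+1}$ and $\|p\|_{H^k},\|q\|_{H^k}\leq1$. Then
\[
\big\|\partial^k\cN-U\,\partial^{k+1}p+P\,\partial^{k+1}q\big\|\lesssim_k\|q\|_{H^k}.
\]
\end{lem}

\begin{proof}
We write $\equiv$ for equality up to a term whose $L^2$ norm is $\lesssim_k\|q\|_{H^k}$. By \eqref{formulas}, and because the statement can also be applied to $(-p,-q,-s)$, it suffices to show that
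\begin{equation}\label{topclaim}
\partial^k(\zeta Kq')\equiv i\,\partial^{k+1}p\;Kq'+K\partial^{k+1}q .
\end{equation}
Let $T_n\phi=\zeta^nK(w^{-n}\phi)$. By \eqref{rule},
\begin{equation}\label{shift}
\partial T_n=T_{n+1}\partial+E_n,\qquad E_n\phi=(\zeta^n)'K(w^{-n}\phi)+\zeta^{n+1}K\big((w^{-n-1})'\phi\big).
\end{equation}
Since $p'',q''$ are bounded in $H^{k-2}$, the operators $E_n$, $0\leq n\leq k$, are bounded on $H^\nu$ for $0\leq\nu\leq k-2$. As $(q'/w)'=q''/w^2$, the rule \eqref{rule} also gives
\[
\partial(\zeta Kq')=ip''Kq'+T_2q'' .
\]
We apply $\partial^{k-1}$. By \eqref{leibniz}, the first term gives $\partial^{k-1}(ip''Kq')\equiv i\,\partial^{k+1}p\;Kq'$. For the second term, \eqref{shift} yields
\[
\partial^{k-1}T_2q''=T_{k+1}\partial^{k+1}q+\sum_{\nu=0}^{k-2}\partial^{k-2-\nu}E_{\nu+2}\,\partial^\nu q''\equiv T_{k+1}\partial^{k+1}q .
\]
By \eqref{shift} and \eqref{comm}, each operator $T_{n+1}\partial-T_n\partial=[\partial,T_n]-E_n$ is bounded on $L^2$. Summing over $0\leq n\leq k$, we get $T_{k+1}\partial^{k+1}q\equiv T_0\partial^{k+1}q=K\partial^{k+1}q$, which proves \eqref{topclaim}.
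\end{proof}

\subsection{Parabolicity}\label{parabolic}
For an admissible pair $F$, we set from now on $L=\max(\|f'\|_\infty,\|g'\|_\infty)$, and we define
\[
(\cA v)_j=\sum_{l=1}^2a_l\big(U_{jl}\,v_j'-P_{jl}\,v_l'\big),\qquad\cD=\Lambda(1-e^{-2\sigma\Lambda}).
\]
Lemma \ref{top} says that $\cA\,\partial^kF$ is the principal part of $\partial^kN(F)$.

\begin{lem}\label{garding}
There is an absolute constant $C_0$ such that, if $\delta$ is small enough, every admissible $F$ and every $v\in H^1\times H^1$ satisfy
\[
\Re\langle\cA v,v\rangle\leq-\sum_{j=1}^2a_j^2\|\cD^{1/2}v_j\|^2+C_0\big(L\|\Lambda^{1/2}v\|^2+\|v\|^2\big).
\]
\end{lem}

\begin{proof}
By \eqref{transport}, \eqref{Usup} and $\|U_{jl}'\|_\infty\lesssim1$, the terms $U_{jl}v_j'$ contribute $O(L\|\Lambda^{1/2}v\|^2+\|v\|^2)$. In the remaining terms we write $P_{jl}\partial=P^0_{jl}\partial+S_{jl}$.

By \eqref{symbols}, $P^0_{jl}\partial=\pi\Lambda e^{-|y_j-y_l|\Lambda}$. Hence
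\begin{equation}\label{positive}
\sum_{j,l}a_ja_l\langle P^0_{jl}v_l',v_j\rangle=\pi\sum_ja_j^2\|\cD^{1/2}v_j\|^2+\pi\big\|\Lambda^{1/2}e^{-\sigma\Lambda}(a_1v_1+a_2v_2)\big\|^2 .
\end{equation}
Let $\Omega=1+L\Lambda+\delta\cD$. Lemma \ref{compare}, applied to $K_+$ and $K_-$, gives $\|S_{jl}\phi\|\lesssim\|\Omega\phi\|$. Exchanging the points $x$ and $x-\alpha$ in the kernel shows that $P_{jl}^t=-P_{lj}$, and likewise for $P^0_{jl}$. Therefore
\[
S_{jl}^t=\partial(P_{lj}-P_{lj}^0)=S_{lj}+[\partial,P_{lj}],
\]
and \eqref{comm} gives $\|S_{jl}^t\phi\|\lesssim\|\Omega\phi\|$. By Lemma \ref{HK} and $a_j\leq1$,
\[
\sum_{j,l}a_ja_l|\langle S_{jl}v_l,v_j\rangle|\lesssim\sum_ja_j^2\|\Omega^{1/2}v_j\|^2\leq\delta\sum_ja_j^2\|\cD^{1/2}v_j\|^2+L\|\Lambda^{1/2}v\|^2+\|v\|^2 .
\]
For small $\delta$, the first term on the right is absorbed by \eqref{positive}.
\end{proof}

We now fix $\delta$, depending only on $\mu_1$ and $\mu_2$, so that Lemma \ref{garding} holds and
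\begin{equation}\label{delta}
C_0\delta\leq\min(a_1,a_2).
\end{equation}

\begin{prop}\label{propE}
Let $F\in H^{k+1}\times H^{k+1}$ be admissible, with $\|f\|_{H^k},\|g\|_{H^k}\leq1$. Then, with $C$ depending only on $k$,
\[
\Re\langle N(F),F\rangle_{H^k}\leq C_0L\|\Lambda^{1/2}\partial^kF\|^2+C\|F\|_{H^k}^2 .
\]
\end{prop}

\begin{proof}
The derivatives of order less than $k$ are bounded by \eqref{sobolev}. For the derivative of order $k$, use Lemma \ref{top} and then Lemma \ref{garding} with $v=\partial^kF$.
\end{proof}

\section{Control of the thickness and of differences}\label{thickness}

Both estimates in this section come from the divergence form of the equations.

\begin{lem}\label{variation}
Let $(p,q,s)$ be a family of admissible triples depending affinely on $\tau\in[0,1]$. Then
\[
\cN\big|_{\tau=1}-\cN\big|_{\tau=0}=\partial\int_0^1\big((\partial_\tau s+\partial_\tau p)\,U-P\,\partial_\tau q\big)\,d\tau .
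\]
\end{lem}

\begin{proof}
The integrand of $\cN$ is $\alpha\,\partial_xY/(\alpha^2+Y^2)$, and
\[
\partial_\tau\Big(\frac{\alpha\,\partial_xY}{\alpha^2+Y^2}\Big)=\partial_x\Big(\frac{\alpha\,\partial_\tau Y}{\alpha^2+Y^2}\Big).
\]
Integrate over $\varepsilon<|\alpha|<1/\varepsilon$ and $0\leq\tau\leq1$. The truncated integrals converge boundedly (Section \ref{flat}), so we may let $\varepsilon\to0$ in the sense of distributions.
\end{proof}

\begin{prop}\label{propD}
There is an absolute constant $C_1$ such that, for $F$ as in Proposition \ref{propE}, $\theta=f-g$ and $2\leq m\leq k-2$,
\[
\Re\langle N_1(F)-N_2(F),\theta\rangle_{H^m}\leq C_1L\|\Lambda^{1/2}\partial^m\theta\|^2+C\big(\|\theta\|_{H^m}^2+\sigma^2\|F\|_{H^k}^2\big),
\]
where $C$ depends only on $k$.
\end{prop}

\begin{proof}
We have $N_1-N_2=a_1(\cN_{11}-\cN_{21})+a_2(\cN_{12}-\cN_{22})$. In each difference the function $q$ is the same in both terms, so Lemma \ref{variation} applies with $\partial_\tau q=0$ and gives
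\begin{equation}\label{mass}
N_1-N_2=\partial\big((2\sigma+\theta)V\big),
\end{equation}
where
\[
V=\int_0^1\big(a_1U[f-\tau\theta,f,-2\sigma\tau]+a_2U[g+\tau\theta,g,2\sigma\tau]\big)\,d\tau .
\]
(For real data, $-V$ is the vertical mean of the horizontal velocity in the middle layer.) All these triples are admissible. By \eqref{Usup} and Lemma \ref{calculus},
\[
\|V\|_\infty\lesssim L,\qquad\|V'\|_\infty\lesssim1,\qquad\|V\|_{H^{m+1}}\lesssim_k\|F\|_{H^k}\leq1 .
\]
The term $2\sigma V'$ in \eqref{mass} thus has $H^m$ norm $\lesssim_k\sigma\|F\|_{H^k}$. By \eqref{leibniz},
\[
\|\partial(\theta V)\|_{H^{m-1}}+\|\partial^{m+1}(\theta V)-V\partial^{m+1}\theta\|\lesssim_k\|\theta\|_{H^m}.
\]
The only remaining term is $\langle V\partial^{m+1}\theta,\partial^m\theta\rangle$, which is bounded by \eqref{transport}.
\end{proof}

The next estimate serves only for convergence and uniqueness, so it may depend on $\sigma$.

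\begin{prop}\label{propS}
If $F$ and $\tilde F$ are admissible and $v=F-\tilde F$, then
\[
\|N(F)-N(\tilde F)\|\lesssim\|v\|_{H^1},\qquad\Re\langle N(F)-N(\tilde F),v\rangle\leq C\sigma^{-1}\|v\|^2,
\]
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
Lemma \ref{variation} along the segment $\tilde F+\tau v$ gives
\[
N(F)-N(\tilde F)=\int_0^1(\cA v+Bv)\,d\tau,\qquad(Bv)_j=\sum_{l=1}^2a_l\big(U_{jl}'v_j-[\partial,P_{jl}]v_l\big),
\]
with all operators evaluated at $\tilde F+\tau v$. We have $\|\cA v\|\lesssim\|v'\|$ by Lemma \ref{compare} and \eqref{Usup}, and $\|Bv\|\lesssim\|v\|$ by Lemma \ref{calculus}. This proves the first bound. Since $L\leq\delta$, Lemma \ref{garding} and \eqref{delta} give
\[
\Re\langle\cA v,v\rangle\leq\sum_ja_j^2\langle(\Lambda-\cD)v_j,v_j\rangle+C_0\|v\|^2 .
\]
The second bound follows, because $\Lambda-\cD=\Lambda e^{-2\sigma\Lambda}\leq\sigma^{-1}$ and $\sigma<1$.
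\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $c=2\max(C_0,C_1)$ and $\eta=\frac12\delta\min(a_1,a_2)^{1/2}$. In this section $C$ denotes constants that depend only on $k$. For a pair $F$ and a radius $\gamma$, put
\[
X=\|F\|_{H^k_\gamma}^2,\qquad Z=\sigma^{-2}\|\theta\|_{H^m_\gamma}^2,\qquad\ell=\|h'\|_{L^\infty_\gamma}+\|\theta'\|_{L^\infty_\gamma}.
\]
By \eqref{weights}, $X$ is the left-hand side of \eqref{bound1}. If $X+Z\leq\eta^2$, then for every $|y|\leq\gamma$
\begin{equation}\label{margin}
\|f_j(\cdot+iy)\|_{H^k}\leq\delta/2,\qquad\|\theta(\cdot+iy)\|_{H^2}\leq\delta\sigma .
\end{equation}
So $F(\cdot+iy)$ is admissible, even with $\delta/2$ in place of $\delta$. Also $\ell\leq1$, and the maximal slope $L$ of $F(\cdot\pm i\gamma)$ is at most $\ell$. We take $\epsilon_*=\eta/3$.

\medskip
\noindent\emph{Step 1: the truncated system.}
Let $J_M$ be the Fourier projection onto $|\xi|\leq M$, with $M\geq1$, and let $F_0=(f_0,g_0)$. We solve
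\begin{equation}\label{galerkin}
\partial_tF=J_MN(F),\quad F(0)=J_MF_0,\qquad\frac d{dt}\log\cosh(2\gamma)=-c\,\ell,\quad\gamma(0)=\gamma_0,
\end{equation}
for real pairs $F$ with spectrum in $[-M,M]$. The equation for $\gamma$ is \eqref{ode}. On this space all the norms above are equivalent, $J_MN$ is Lipschitz on admissible pairs by Proposition \ref{propS}, and $\ell$ is locally Lipschitz in $(F,\gamma)$. Hence \eqref{galerkin} has a $C^1$ solution, which can be continued as long as
\begin{equation}\label{boot}
X+Z<\eta^2,\qquad\gamma>\gamma_0/2 .
\end{equation}
These conditions hold at $t=0$ by \eqref{data}.

\medskip
\noindent\emph{Step 2: bounds independent of $\sigma$ and $M$.}
Suppose that \eqref{boot} holds. The pair $F$ is entire in $x$, and by \eqref{margin} it is admissible on every horizontal line of a strip slightly wider than $|\Im x|\leq\gamma$. The truncated integrals defining $N(F)$ are holomorphic in this strip and converge uniformly. Thus $N(F)$ extends holomorphically, and its restriction to $\Im x=y$ is $N(F(\cdot+iy))$, which is bounded in $L^2$ by \eqref{sobolev}. By the Paley--Wiener theorem, restricting to this line multiplies the Fourier transform by $e^{-y\xi}$, so it commutes with $J_M$. Consequently
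\[
\partial_tF(\cdot+iy)=J_MN\big(F(\cdot+iy)\big),\qquad|y|\leq\gamma .
\]
The projection $J_M$ disappears from the scalar products with $F(\cdot+iy)$ and $\theta(\cdot+iy)$.

We apply Propositions \ref{propE} and \ref{propD} on the two lines $y=\pm\gamma$ and add the results. Since $\gamma'\leq0$, the motion of the lines can only decrease the norms of the lower derivatives. For the top derivatives we use \eqref{gain}, with $2\gamma'\tanh(2\gamma)=-c\ell$. We obtain
\begin{align*}
\frac{dX}{dt}&\leq(2C_0-c)\,\ell\,\|\Lambda^{1/2}\partial^kF\|_{L^2_\gamma}^2+(C+c\ell)X,\\
\frac{dZ}{dt}&\leq(2C_1-c)\,\ell\,\sigma^{-2}\|\Lambda^{1/2}\partial^m\theta\|_{L^2_\gamma}^2+(C+c\ell)Z+CX .
\end{align*}
The first term on the right of each line is nonpositive, and $\ell\leq1$. Therefore
\[
X(t)\leq e^{Ct}\epsilon_0^2,\qquad(X+Z)(t)\leq e^{Ct}(\epsilon_0^2+\epsilon_1^2),\qquad\log\cosh(2\gamma(t))\geq\log\cosh(2\gamma_0)-ct .
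\]
Choose $T>0$ with $e^{CT}\leq2$ and $cT<\log\cosh(2\gamma_0)-\log\cosh(\gamma_0)$. Since $2(\epsilon_0^2+\epsilon_1^2)\leq4\eta^2/9$, neither inequality in \eqref{boot} can fail on $[0,T]$. So the solution $(F_M,\gamma_M)$ of \eqref{galerkin} exists on $[0,T]$ and satisfies \eqref{bound1}--\eqref{ode}.

\medskip
\noindent\emph{Step 3: the limit $M\to\infty$.}
By \eqref{sobolev}, $\|(1-J_M)N(F_M)\|\leq CM^{-1}$. For $M'\geq M$ and $v=F_M-F_{M'}$, Proposition \ref{propS} gives
\[
\frac d{dt}\|v\|^2\leq C\sigma^{-1}\|v\|^2+CM^{-1}\|v\| .
\]
By Gronwall's inequality, $F_M$ converges in $C([0,T];L^2)$ to some $F$. The sequence is bounded in $H^k_{\gamma_0/2}$, so by interpolation it converges in $C([0,T];H^n)$ for every $n$. The first bound in Proposition \ref{propS} then shows that $F$ solves \eqref{system}, with $F(0)=F_0$.

The functions $\gamma_M$ take values in $[\gamma_0/2,\gamma_0]$ and are uniformly Lipschitz by \eqref{ode}. Along a subsequence they converge uniformly to a function $\gamma$. Fatou's lemma in the Fourier variable gives \eqref{bound1} and \eqref{bound2} for $(F,\gamma)$. To pass to the limit in \eqref{ode}, observe that
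\[
\big\|\partial F_M(\cdot\pm i\gamma_M)-\partial F(\cdot\pm i\gamma)\big\|_\infty\lesssim\int_\R|\xi|\,\big|e^{\mp\gamma_M\xi}\hat F_M-e^{\mp\gamma\xi}\hat F\big|\,d\xi .
\]
By \eqref{bound1} and Cauchy--Schwarz, the region $|\xi|>r$ contributes $O(r^{-1/2})$, uniformly in $M$ and $t$. For fixed $r$, the contribution of $|\xi|\leq r$ tends to zero uniformly in $t$. Hence $\ell(F_M,\gamma_M)\to\ell(F,\gamma)$ uniformly on $[0,T]$. The limit is continuous in $t$, so $\gamma$ is $C^1$ and satisfies \eqref{ode}.

\medskip
\noindent\emph{Step 4: uniqueness.}
Let $\tilde F\in C([0,T];H^4)$ be another solution with the same data, and let $t_0$ be the largest time such that $\tilde F=F$ on $[0,t_0]$. Suppose that $t_0<T$. By \eqref{margin} and continuity, $\tilde F$ is admissible on some interval $[t_0,t_1]$ with $t_1>t_0$. Proposition \ref{propS} and Gronwall's inequality give $\tilde F=F$ on this interval, which contradicts the choice of $t_0$. Thus $t_0=T$, and the proof is complete.\qed

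\end{document}
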